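\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\G}{{\bf G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title{Witten genera of Fano toric complete intersections}
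\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Stolz's conjecture on the vanishing of the Witten genus for all Fano toric complete intersections and for all Fano manifolds whose Cox ring is a complete intersection. The string condition is imposed on the variety alone, not on the ambient space. We also show that every projective toric string manifold is a $\PP^1$-bundle, and we answer two questions of Wiemeler by a counterexample.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed string manifold, that is, a spin manifold whose class $\frac{1}{2}p_1(X)$ is zero. The Witten genus $\varphi(X)$ is a modular form whose Fourier coefficients are indices of twisted Dirac operators on $X$. Stolz \cite{Stolz} conjectured that $\varphi(X)=0$ if $X$ carries a metric of positive Ricci curvature. By Yau's theorem the K\"ahler instances of the conjecture are exactly the Fano manifolds, and Dessai \cite{Dessai} asked for this case to be decided.

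Much of the evidence comes from complete intersections. Landweber and Stong proved the vanishing for string complete intersections in projective space (see \cite[\S 6.3]{HBJ}). Chen and Han \cite{CH} treated products of projective spaces, and Xiao \cite{Xiao} treated nonsingular toric varieties, in both cases under extra conditions on the degrees. The strongest results known to us are due to Wiemeler. In \cite{W1} he proved the conjecture for toric Fano manifolds. In \cite{W2} he proved that $\varphi(X)=0$ when $X$ is cut out of a toric manifold $Y$ by a section of a sum of line bundles $\cV$, provided that $b_2(Y)<\dim_\CC Y$ and that
\[ w_2(\cV)=w_2(Y), \qquad p_1(\cV)=p_1(Y) \]
hold in the cohomology of $Y$. The string condition gives these equalities only after restriction to $X$. The purpose of this paper is to dispense with the ambient hypotheses in the Fano case, and to allow singular ambient spaces and equations that are not nef.

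We consider two classes of Fano manifolds. The first consists of the {\em Fano toric complete intersections} in the usual sense (see \cite[\S D]{CCGK}). These are the transversal zero loci of sections of nef line bundles $L_1,\dots,L_k$ on a nonsingular projective toric variety $Y$ such that $-K_Y-\sum L_j$ is ample. The second consists of the Fano manifolds whose Cox ring is a complete intersection. It contains the nonsingular well-formed Fano weighted complete intersections of dimension at least three, and the Fano manifolds with a torus action of complexity one (see \cite{ADHL}).

We prove that the Witten genus of every string manifold in either class vanishes (Theorem \ref{main}). For the first class we obtain a structure theorem: a string Fano toric complete intersection is a $\PP^1$-bundle or a product of complete intersections in projective spaces. We do not settle the conjecture for arbitrary Fano manifolds.

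In both classes $X$ is a torus quotient of an affine scheme given by variables of degrees $x_i$ and equations of degrees $y_j$. The proof is organized around the quadratic form
\[ A=\sum_i x_i^2-\sum_j y_j^2, \]
whose image in $H^4(X)$ is $p_1(X)$. We shift each degree $\chi$ to $\chi+\chi(d)z$ in $A$ and insert the result in the $d$-th term of the $I$-function. The series so obtained vanishes unless $X$ is covered by rational curves of anticanonical degree two. If $X$ is so covered, we show that it is a $\PP^1$-bundle. If not, the vanishing of the series forces $A$ to be identically zero, and a residue theorem on an abelian variety gives $\varphi(X)=0$.

In the last section we drop the Fano hypothesis. We show that a nonsingular projective toric variety with $p_1=0$ is a $\PP^1$-bundle, which extends the vanishing theorem of \cite{W1} to all projective toric string manifolds. We then construct a generalized complete intersection in $(\PP^3)^4$ which is string and has Witten genus $-8E_4$. It answers two questions in \cite{W2}.

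\section{Fano Presentations}

We work over $\CC$. From now on, except in \S\ref{example}, $X$ is a connected nonsingular projective variety of dimension $n>0$. The {\em degree} of a curve in $X$ is its anticanonical degree. If $X$ is spin, all degrees are even. A {\em $\PP^1$-bundle} is the total space of a smooth proper morphism with fibers $\PP^1$.

\subsection{Torus quotients}

Let $\G$ be a torus of rank $r$ with character lattice $M$, and let $N$ be the dual lattice. Fix $x_1,\dots,x_m,y_1,\dots,y_k\in M$. Let $\G$ act on $V=\CC^m$ so that the coordinate $w_i$ has degree $x_i$. Let $f_j$ be a homogeneous polynomial of degree $y_j$, and let $W\subset V$ be the zero scheme of $f=(f_1,\dots,f_k)$. Put
\[ \theta:=\sum_i x_i-\sum_j y_j . \]
For $B\subset\{1,\dots,m\}$, let $\Cone(B)\subset M_\RR$ be the cone generated by the $x_i$, $i\in B$. The {\em support} of $w\in V$ is $\{i: w_i\ne 0\}$. A point with support $B$ is semistable for $\eta\in M_\RR$ if $\eta\in\Cone(B)$.

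\begin{Def}
These data are a {\em Fano presentation} of $X$ if:
\begin{enumerate}
\item the $x_i$ lie in an open half-space of $M_\RR$;
\item $\G$ acts freely on $W^{ss}(\theta)$, and $f$ is a submersion at every point of $W^{ss}(\theta)$;
\item $X=W^{ss}(\theta)/\G$.
\end{enumerate}
The presentation is {\em reduced} if no element $d$ of
\[ N_+:=\{d\in N: x_i(d)\ge 0 \text{ for all } i\} \]
has $\theta(d)=1$.
\end{Def}

A character $\chi$ gives a line bundle $L_\chi$ on $X$. We also write $\chi$ for its first Chern class.

\begin{Rmk}\label{basic} A Fano presentation has the following properties.
\begin{enumerate}
\item In $K$-theory, $T_X+\cO^{\oplus r}=\sum L_{x_i}-\sum L_{y_j}$. In particular $-K_X=L_\theta$ is ample.
\item If $B$ is the support of a point of $W^{ss}(\theta)$, then the $x_i$, $i\in B$, generate $M$, because the action is free. Moreover $\theta$ is interior to $\Cone(B)$. Otherwise some $0\neq\nu\in N$ would be nonnegative on $\Cone(B)$ and zero on $\theta$, and the limit of the point under $\nu$ would be a point of $W^{ss}(\theta)$ fixed by $\nu$. Hence $W^{ss}(\eta)=W^{ss}(\theta)$ for $\eta$ near $\theta$.
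\item $N_+$ is the set of lattice points of a cone with nonempty interior. For $0\ne d\in N_+$ we have $\theta(d)>0$ by (2), and $y_j(d)\ge 0$ because $f_j\neq 0$.
\end{enumerate}
\end{Rmk}

We use two kinds of Fano presentations.

A {\em Cox presentation} arises when $X$ is Fano and its Cox ring is a complete intersection. Here $M=\Pic(X)$, the $w_i$ are a minimal system of homogeneous generators, and the $f_j$ are a regular sequence generating the relations. Then $W$ is a normal variety, $\theta=-K_X$, and $W^{ss}(\theta)$ is the universal torsor over $X$ (see \cite[Chapters 1 and 3]{ADHL}). If $X$ is spin, then $\theta$ is divisible by $2$ in $\Pic(X)=H^2(X,\ZZ)$, so the presentation is reduced.

A {\em nef presentation} arises from a Fano toric complete intersection $X\subset Y$. Here $M=\Pic(Y)$, the $x_i$ are the classes of the toric divisors $D_i$, and $y_j=L_j$. We write $v_i$ for the primitive generator of the ray of $D_i$. A nef presentation need not be reduced, even when $X$ is spin.

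\subsection{Reduction of nef presentations}

\begin{Lemma}\label{bundle}
Let $Y$ be a nonsingular projective toric variety and let $P$ be a set of rays with $\sum_{i\in P}v_i=0$. Suppose that every maximal cone contains all but exactly one of the rays in $P$. Then $Y$ is a toric $\PP^{|P|-1}$-bundle over a nonsingular projective toric variety $Y'$. The class $e$ of a line in a fiber has $x_i(e)=1$ for $i\in P$ and $x_i(e)=0$ for $i\notin P$.
\end{Lemma}

\begin{proof}
Take a maximal cone with rays $R\cup (P\setminus\{i\})$, where $R\cap P=\emptyset$, and let $l\in P\setminus\{i\}$. By hypothesis, the adjacent maximal cone across the facet opposite to $v_l$ has rays $R\cup(P\setminus\{l\})$. So the sets $R$ that occur do not depend on $i$. Their cones project to the maximal cones of the fan of $Y'\cong\bigcap_{l\in P\setminus\{i\}}D_l$. The fan of $Y$ is therefore a twisted product of the fans of $Y'$ and $\PP^{|P|-1}$, and $Y\ra Y'$ is a bundle by \cite[Theorem 3.3.19]{CLS}.
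\end{proof}

\begin{Prop}\label{reduction}
Suppose that $X$ is spin and has a nef presentation. Then $X$ is covered by rational curves of degree $2$, or $X$ has a reduced nef presentation.
\end{Prop}

\begin{proof}
We use induction on $\dim Y$. Suppose that $e\in N_+$ has $\theta(e)=1$, and put $P=\{i: x_i(e)>0\}$. Let $B$ be the set of rays not in a given maximal cone. The $x_i$, $i\in B$, form a basis of $M$, and $\theta=\sum_{i\in B}b_ix_i$ with integers $b_i\ge1$, since $\theta$ is ample. Evaluating on $e$ shows that $B\cap P$ is a single index $i$, and that $x_i(e)=1$. Every index belongs to some such $B$. Hence the relation $\sum x_i(e)v_i=0$ reads $\sum_{i\in P}v_i=0$, and Lemma \ref{bundle} gives a $\PP^h$-bundle $\pi:Y\ra Y'$, where $h=|P|-1$.

Let $J_1=\{j:y_j(e)>0\}$ and $J_0=\{j:y_j(e)=0\}$. The equation $\theta(e)=1$ says that $\sum_{j\in J_1}y_j(e)=h$. For $j\in J_0$, the section $f_j$ is pulled back from a section of a nef line bundle on $Y'$. Let $X'\subset Y'$ be the zero scheme of these sections. Since $|J_1|\le h$, the map $X\ra X'$ is surjective. Therefore $X'$ is connected and is cut out transversally.

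A general fiber $F$ of $X\ra X'$ is a nonsingular complete intersection in $\PP^h$ of dimension $h-|J_1|$, with $-K_F=\cO_F(1)$. It is spin, as its normal bundle in $X$ is trivial. If $\dim F\ge2$, the hyperplane class is primitive in $H^2(F,\ZZ)$ by the Lefschetz theorem, which is a contradiction. If $\dim F=1$, then $F$ is a conic, and $X$ is covered by rational curves of degree $2$.

If $\dim F=0$, then $y_j(e)=1$ for all $j\in J_1$, so every fiber of $X\ra X'$ is scheme-theoretically a linear space. It contains no line, because $X$ has no curve of degree $1$. Hence $X\cong X'$. It remains to check that $\theta'=-K_{Y'}-\sum_{j\in J_0}y_j$ is ample. We have
\[ \theta=\pi^*\theta'+\sum_{i\in P}x_i-\sum_{j\in J_1}y_j. \]
Let $\gamma\subset Y'$ be an invariant curve. For $i,l\in P$ the class $x_l-x_i$ comes from $Y'$, so we may choose $i$ with $(x_l-x_i)(\gamma)\le 0$ for all $l\in P$. Lift $\gamma$ to a curve $\tilde\gamma$ in the section $\bigcap_{l\in P\setminus\{i\}}D_l$. This section misses $D_i$, so $x_i(\tilde\gamma)=0$ and $x_l(\tilde\gamma)\le0$ for all $l\in P$. As the $y_j$ are nef, $\theta'(\gamma)\ge\theta(\tilde\gamma)>0$.
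\end{proof}

\section{The Witten genus and the $I$-function}

\subsection{The Witten genus}

For $\tau$ in the upper half-plane, let $\sigma$ be the Weierstrass function of the lattice $\Lambda=2\pi\sqrt{-1}\,(\ZZ+\tau\ZZ)$. If $p_1(X)=0$ in $H^4(X,\QQ)$, the Witten genus is
\begin{equation}\label{witten}
\varphi(X)=\int_X\prod_{a=1}^n\frac{\xi_a}{\sigma(\xi_a)},
\end{equation}
where the $\xi_a$ are the Chern roots of $T_X$ (see \cite[\S 6.3]{HBJ}). It is a combination of Pontryagin numbers. All Pontryagin numbers of a $\PP^1$-bundle vanish, since its structure group reduces to $SO(3)$ and it bounds the associated bundle of balls.

\begin{Def}
The {\em anomaly} of a Fano presentation is
\[ A:=\sum_i x_i^2-\sum_j y_j^2\in\Sym^2M. \]
\end{Def}

We regard $A$ as a quadratic form on $N$, with bilinear form $A(\cdot,\cdot)$. By Remark \ref{basic}(1), its image in $H^4(X,\QQ)$ is $p_1(X)=2\,\ch_2(T_X)$.

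\subsection{The $J$-function and the $I$-function}

Fix a Fano presentation. A curve class $\beta$ on $X$ determines $d\in N$ by $\chi(d)=\int_\beta\chi$, and we write $q^\beta:=q^d$. Only finitely many effective $\beta$ give the same $d$, because $L_\theta$ is ample. Let $\{\gamma_a\}$ and $\{\gamma^a\}$ be dual bases of $H^*(X,\QQ)$. In terms of genus $0$ Gromov-Witten invariants, put
\[ S(\gamma):=\gamma+\sum_{\beta\ne0}\sum_a q^\beta\Big\langle\gamma,\frac{\gamma_a}{z-\psi}\Big\rangle_{0,2,\beta}\gamma^a,\qquad J:=S(1), \]
and extend $S$ linearly in $q$. For $\chi\in M$, let $D_\chi$ be the operator that multiplies the coefficient of $q^d$ by $\chi+\chi(d)z$. The quantum differential equation (see \cite[Chapter 10]{CoxKatz}) states that
\begin{equation}\label{qde}
D_\chi S(\gamma)=S(\chi\star\gamma)\quad\text{for }\gamma\in H^*(X,\QQ),
\end{equation}
where $\star$ is the small quantum product.

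The $I$-function is a series $I=1+\sum_{d\ne0}q^dI_d$, in which only classes with $\theta(d)>0$ occur. The coefficient $I_d\in H^*(X,\QQ)[z,z^{-1}]$ is homogeneous of degree $-\theta(d)$, where $z$ and $H^2$ have degree $1$. For $d\in N_+$,
\begin{equation}\label{Id}
I_d=\frac{\prod_j\prod_{l=1}^{y_j(d)}(y_j+lz)}{\prod_i\prod_{l=1}^{x_i(d)}(x_i+lz)},
\end{equation}
and for $d\notin N_+$ the component of $I_d$ in $H^0(X)$ is zero.

For a nef presentation, $I$ is Givental's series \cite{Givental}, in which $I_d$ is divisible by $x_i$ whenever $x_i(d)<0$. For a Cox presentation, $I_d$ is the localization residue at the distinguished fixed locus of the quasimap graph space (see \cite{CKM} and \cite[\S 5.1]{CK}). That locus is the subscheme of $X$ where $w_i=0$ for all $i$ with $x_i(d)<0$. It is a proper subscheme if $d\notin N_+$. If $d\in N_+$ it is $X$, and \eqref{Id} is the inverse Euler class of its virtual normal bundle.

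We need the following case of the mirror theorem. It is due to Givental \cite{Givental} for nef presentations, and to Zhou \cite[\S 1.11]{Zhou} for quotients of affine varieties with local complete intersection singularities, hence for Cox presentations.

\begin{Thm}\label{mirror}
For a Cox presentation or a nef presentation, if $I=1+O(z^{-2})$, then $I$ and $J$ have the same component in $H^0(X)$.
\end{Thm}

By homogeneity, a term of $I-1$ that is not $O(z^{-2})$ must lie in $z^{-1}H^0(X)$ and have $\theta(d)=1$. So the hypothesis of Theorem \ref{mirror} holds when the presentation is reduced.

\subsection{Results}

\begin{Conj}[Stolz \cite{Stolz}, K\"ahler case]\label{conj}
If $X$ is a string Fano manifold, then $\varphi(X)=0$.
\end{Conj}

\begin{Thm}\label{main}
Let $X$ be a spin Fano manifold with $p_1(X)=0$ in $H^4(X,\QQ)$.
\begin{enumerate}
\item If the Cox ring of $X$ is a complete intersection, then $X$ is a $\PP^1$-bundle, or the degrees of the generators and relations satisfy $\sum x_i^2=\sum y_j^2$ in $\Sym^2\Pic(X)$.
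\item If $X$ is a Fano toric complete intersection, then $X$ is a $\PP^1$-bundle, or $X$ is a product of complete intersections $X_{d_1,\dots,d_c}\subset\PP^h$, each with $\sum d_j^2=h+1$.
\end{enumerate}
In both cases $\varphi(X)=0$. In particular, Conjecture \ref{conj} holds for these two classes.
\end{Thm}

\section{Proof of Theorem \ref{main}}

\subsection{Curves of degree two}

The first step applies to every Fano manifold. The use of Riemann-Roch to relate $\ch_2$ to families of rational curves goes back to de Jong and Starr \cite{dJS}. For a physical argument that rational curves can force the Witten genus to vanish, see Yagi \cite{Yagi}.

\begin{Prop}\label{conics}
Let $X$ be a spin Fano manifold with $p_1(X)=0$ in $H^4(X,\QQ)$. If $X$ is covered by rational curves of degree $2$, then $X$ is a $\PP^1$-bundle.
\end{Prop}

\begin{proof}
Let $H$ be an irreducible component of the normalized space of rational curves of degree $2$ whose members cover $X$. It carries a universal $\PP^1$-bundle $\cU\ra H$ with an evaluation map $ev:\cU\ra X$. It is proper, because a cycle of degree $2$ cannot break (see \cite[II.2]{Kollar}).

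A general member $u:\PP^1\ra X$ is free, that is, $u^*T_X$ is globally generated \cite[II.3.11]{Kollar}. For a free member, $u^*T_X$ has degree $2$ and receives a nonzero map from $T_{\PP^1}$. Thus $u^*T_X=T_{\PP^1}\oplus\cO^{\oplus(n-1)}$.

We claim that every member is free. Join a given point of $H$ to a general one by an irreducible complete curve, and let $C$ be its normalization. We obtain a geometrically ruled surface $\pi:\Sigma\ra C$ and a map $g:\Sigma\ra X$. The differential $T_\pi\ra g^*T_X$ is an injection of sheaves on every fiber, so its cokernel $\cN$ is flat over $C$. Choose a line bundle $L$ on $\Sigma$ of degree $-1$ on the fibers. The sheaf $\cN\otimes L$ has no cohomology on a general fiber. By flatness $\pi_*(\cN\otimes L)=0$, and therefore
\[ -\,\mathrm{length}\,R^1\pi_*(\cN\otimes L)=\chi(\Sigma,\cN\otimes L)=\int_\Sigma\ch(\cN)\,e^{c_1(L)-K_\Sigma/2}\,\hat A(\Sigma). \]
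On a geometrically ruled surface, $\hat A(\Sigma)=1$ and $c_1(T_\pi)^2=0$. The classes $c_1(\cN)$ and $c_1(L)-K_\Sigma/2$ have degree $0$ on the fibers, so both are multiples of the fiber class. The integral is thus
\[ \int_\Sigma\ch_2(\cN)=\int_\Sigma g^*\ch_2(T_X)=0. \]
Hence $R^1\pi_*(\cN\otimes L)=0$. By base change, $H^1$ of $\cN\otimes L$ vanishes on each fiber. Since $H^1(T_{\PP^1}(-1))=0$, we get $H^1(u^*T_X(-1))=0$ for every member $u$ parametrized by $C$. This proves the claim.

It follows that $H$ is nonsingular of dimension $n-1$ and that $ev$ is smooth \cite[II.3.5.4]{Kollar}. So $ev$ is a finite \'etale cover. Fano manifolds are simply connected, and therefore $X\cong\cU$.
\end{proof}

\subsection{Vanishing of the anomaly}

Put $A(D):=\sum D_{x_i}^2-\sum D_{y_j}^2$. The series $A(D)I$ is $z$ times the derivative at the origin, in the direction $A$, of the big $I$-function of \cite[\S 5]{CK}. It depends on $A$ itself, and not only on the image of $A$ in $H^4(X)$. The lifting of a quadratic relation to a differential operator is familiar from the quantum Toda lattice \cite{Kim}.

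\begin{Prop}\label{anomaly}
Let $X$ be spin with $p_1(X)=0$ in $H^4(X,\QQ)$, and suppose that $X$ is not covered by rational curves of degree $2$. Then $A=0$ for every reduced Cox or nef presentation of $X$.
\end{Prop}

\begin{proof}
There are no curves of degree $1$. So the dimension and divisor axioms give, for $\chi\in M$,
\[ \chi\star\chi=\chi^2+\sum_{\deg\beta=2}\Big(\int_\beta\chi\Big)^2\langle\mathrm{pt}\rangle_{0,1,\beta}\,q^\beta. \]
The image of a genus $0$ stable map of degree $2$ is an irreducible rational curve of degree $2$. No such curve passes through a general point, so the sum vanishes. Applying \eqref{qde} twice, we obtain $D_\chi^2J=S(\chi^2)$. Hence
\[ A(D)J=S(p_1(X))=0. \]
Let $d\in N_+$, and take the component in $H^0(X)$ of the coefficient of $q^d$. By Theorem \ref{mirror} and \eqref{Id}, the result is
\[ A(d)\,\frac{\prod_j y_j(d)!}{\prod_i x_i(d)!}\,z^{2-\theta(d)}=0. \]
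So $A$ vanishes on $N_+$, which is Zariski dense in $N_\CC$ by Remark \ref{basic}(3).
\end{proof}

\subsection{Residues}

For $r=1$ the next argument is that of Landweber and Stong. In higher rank, the chamber independence of the sum of residues is the mechanism used by Benini, Eager, Hori and Tachikawa \cite{BEHT} for elliptic genera of gauge theories. We give a proof that allows ambient orbifold singularities and equations that are not nef.

\begin{Prop}\label{residue}
If $X$ has a Fano presentation with $A=0$, then $\varphi(X)=0$.
\end{Prop}

\begin{proof}
{\em Step 1: an elliptic function.} The form $\sum y_j^2=\sum x_i^2$ is positive definite, so the $y_j$ span $M_\QQ$. Choose $\lambda\in\ZZ^m$ such that $\sum n_i\lambda_i\ne0$ for every minimal linear relation $\sum n_ix_i=0$. Then choose $\mu\in\QQ^k$ with $\sum\mu_jy_j=\sum\lambda_ix_i$. For $u\in N_\CC$ and $s\in\CC$, put
\[ F_s(u):=\frac{\prod_j\sigma(y_j(u)-s\mu_j)}{\prod_i\sigma(x_i(u)-s\lambda_i)}. \]
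If $\omega$ is one of the two generators of $\Lambda$, there is a constant $c_\omega$ such that
\[ \sigma(t+l\omega)=(-1)^l e^{lc_\omega(t+l\omega/2)}\sigma(t),\qquad l\in\ZZ. \]
By the choice of $\mu$, translation of $u$ by $\omega d$, with $d\in N$, multiplies $F_s$ by
\[ (-1)^{\theta(d)}\exp\big(-c_\omega(A(d,u)+\omega A(d)/2)\big). \]
This equals $1$, since $A=0$ and $\theta(d)\equiv A(d)$ modulo $2$. So $F_s$ is a meromorphic function on the abelian variety $\cE:=N\otimes(\CC/\Lambda)$.

Take $s\neq0$ small. The poles of $F_s$ are at most simple and lie along the nonsingular divisors $H_i=\{u: x_i(u)\equiv s\lambda_i\}$. By the choice of $\lambda$, a collection of the $H_i$ has a common point only if the corresponding $x_i$ are linearly independent. Thus $\sum H_i$ has normal crossings.

\medskip
{\em Step 2: wall-crossing.} Call $B\subset\{1,\dots,m\}$ a basis if the $x_i$, $i\in B$, form a basis of $M_\QQ$. Let $\delta_B$ be the index in $M$ of the lattice they generate. Define
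\[ R_B(s):=\frac{1}{\delta_B}\sum_{p\in\bigcap_{i\in B}H_i}\ \lim_{u\to0}F_s(p+u)\prod_{i\in B}x_i(u). \]
Let $du$ be the volume form given by a basis of $N$. For an ordering of $B$, the sum of the iterated residues of $F_s\,du$ along the $H_i$, $i\in B$, is $\pm R_B(s)$. The sign is the orientation of the ordered basis.

Let $B'$ index $r-1$ independent characters $x_i$, and let $0\ne\nu\in N$ annihilate them. The iterated residue of $F_s\,du$ along the $H_i$, $i\in B'$, is a meromorphic $1$-form on the compact nonsingular curve $\bigcap_{i\in B'}H_i$. Its residues add up to zero, that is,
\begin{equation}\label{curve}
\sum_{i:\,x_i(\nu)\ne0}\sgn(x_i(\nu))\,R_{B'\cup\{i\}}(s)=0.
\end{equation}

For $\eta\in M_\RR$ lying on no hyperplane spanned by some of the $x_i$, put
\[ \Phi_\eta(s):=\sum_{B:\ \eta\in\Cone(B)}R_B(s), \]
the sum being over bases. Let $\eta$ cross such a hyperplane $\nu^\perp$ at a general point $\eta_0$, in the direction in which $\eta(\nu)$ increases. The change in $\Phi_\eta$ is the sum of the left sides of \eqref{curve} over all $B'$ spanning $\nu^\perp$ with $\eta_0\in\Cone(B')$. So $\Phi_\eta$ does not depend on $\eta$. Since the $x_i$ lie in an open half-space, the sum is empty for some $\eta$. Therefore $\Phi_\eta(s)=0$ for all such $\eta$.

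\medskip
{\em Step 3: the limit $s\to0$.} Fix a general $\eta$ near $\theta$. For $g\in\cE$, let $P_g$ be the set of $i$ with $x_i(g)=0$ in $\CC/\Lambda$, and let $J_g$ be the set of $j$ with $y_j(g)=0$. Let $V_g\subset V$ be the subspace with coordinates $w_i$, $i\in P_g$. Then
\[ Y_g:=[V_g^{ss}(\eta)/\G] \]
is a smooth proper toric Deligne-Mumford stack, and it is empty for all but finitely many $g$. Near $(u,s)=(0,0)$ we can write
\[ F_s(g+u)=U_g(u,s)\,\frac{\prod_{j\in J_g}(y_j(u)-s\mu_j)}{\prod_{i\in P_g}(x_i(u)-s\lambda_i)} \]
with $U_g$ holomorphic.

For a basis $B$, let $u_B\in N_\QQ$ solve $x_i(u_B)=\lambda_i$ for $i\in B$. The points of $\bigcap_{i\in B}H_i$ are the points $g+su_B$ with $B\subset P_g$. Hence $\Phi_\eta=\sum_g\Phi_{\eta,g}$, where
\[ \Phi_{\eta,g}(s)=\sum_{\substack{B\subset P_g\\ \eta\in\Cone(B)}}\frac{U_g(su_B,s)\prod_{j\in J_g}(y_j(su_B)-s\mu_j)}{\delta_B\prod_{i\in P_g\setminus B}(x_i(su_B)-s\lambda_i)}. \]
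The bases in this sum index the fixed points of the $\CC^*$-action on $Y_g$ defined by $\lambda$. The denominator is the order of the isotropy group times the product of the tangent weights. Apply the localization formula to each homogeneous term of the Taylor series of $U_g$. It shows that $\Phi_{\eta,g}$ is regular at $s=0$, with
\[ \Phi_{\eta,g}(0)=\int_{Y_g}U_g(\,\cdot\,,0)\prod_{j\in J_g}y_j, \]
where characters are replaced by first Chern classes.

If $j\notin J_g$, no monomial in the coordinates of $V_g$ has degree $y_j$, so $f_j$ vanishes on $V_g$. Thus $(f_j)_{j\in J_g}$ is a section of $\bigoplus_{j\in J_g}L_{y_j}$ on $Y_g$ whose zero locus is $(W^{ss}(\theta)\cap V_g)/\G$. For $g\neq0$ this locus is empty, because the support of a point of $W^{ss}(\theta)$ generates $M$ (Remark \ref{basic}(2)). The Euler class $\prod_{j\in J_g}y_j$ then vanishes, and $\Phi_{\eta,g}(0)=0$.

For $g=0$ the section cuts out $X$ transversally. By Remark \ref{basic}(1) and \eqref{witten},
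\[ 0=\Phi_{\eta,0}(0)=\int_X\prod_i\frac{x_i}{\sigma(x_i)}\prod_j\frac{\sigma(y_j)}{y_j}=\varphi(X). \qedhere \]
\end{proof}

\subsection{Splitting}\label{splitting}

A {\em primitive collection} of a fan is a set of rays that does not span a cone, although each of its proper subsets does. By \cite[Proposition 3.2]{Batyrev}, every nonsingular projective toric variety of positive dimension has a primitive collection $P$ with $\sum_{i\in P}v_i=0$. The cones on the proper subsets of $P$ then form the fan of $\PP^{|P|-1}$ in the linear span of $P$.

\begin{Prop}\label{product}
If a nef presentation of $X$ has $A=0$, then $X$ is a product of complete intersections $X_{d_1,\dots,d_c}\subset\PP^h$, each with $\sum d_j^2=h+1$.
\end{Prop}

\begin{proof}
Choose $P$ as above and let $Z_1$ be its linear span. Let $e\in N_+$ be the class with $x_i(e)=1$ for $i\in P$ and $x_i(e)=0$ otherwise. The equation $A(e,\cdot)=0$ reads
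\begin{equation}\label{nefsum}
\sum_{i\in P}x_i=\sum_j y_j(e)\,y_j,
\end{equation}
so $\sum_{i\in P}x_i$ is nef. In other words, the piecewise linear function with value $1$ at $v_i$ for $i\in P$, and $0$ at the other $v_i$, is convex. It is nonnegative, so its zero set $Z_0$ is a convex cone.

The function is positive on $Z_1\setminus\{0\}$, so $Z_0\cap Z_1=0$. The cone $Z_0+Z_1$ contains every ray, so it is the whole space. Given $v\in Z_0$, write $-v=v'+v''$ with $v'\in Z_0$ and $v''\in Z_1$. Then $v+v'\in Z_0\cap Z_1$, so $-v\in Z_0$. Hence $Z_0$ is a linear complement of $Z_1$.

Both $Z_0$ and $Z_1$ are supports of subfans, and every ray lies in one of them. So the fan of $Y$ is a subfan of the product of these two fans, and it equals the product because it is complete. The lattice splits as well, since $Y$ is nonsingular. Thus $Y=\PP^h\times Y'$ with $h=|P|-1$.

The left side of \eqref{nefsum} is now $h+1$ times the hyperplane class of $\PP^h$. Restricting \eqref{nefsum} to $Y'$ shows that each nef class $y_j$ with $y_j(e)>0$ is pulled back from $\PP^h$. The others are pulled back from $Y'$. Evaluating \eqref{nefsum} on $e$ gives $\sum y_j(e)^2=h+1$. The remaining data on $Y'$ again have zero anomaly, and we conclude by induction.
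\end{proof}

We can now prove Theorem \ref{main}. If $X$ is covered by rational curves of degree $2$, it is a $\PP^1$-bundle by Proposition \ref{conics}, and $\varphi(X)=0$. Suppose it is not. In case (1) the Cox presentation is reduced, and in case (2) there is a reduced nef presentation by Proposition \ref{reduction}. Proposition \ref{anomaly} gives $A=0$. The remaining assertions are Propositions \ref{residue} and \ref{product}.

\begin{Rmk}
The conclusion of (2) does not extend to (1). The hypersurface of degree $6$ in $\PP(1^{27},3)$ is a spin Fano manifold of dimension $26$ with $A=0$. It has Picard number one and is not a complete intersection in a projective space.
\end{Rmk}

\section{Beyond the Fano case}

\subsection{Toric varieties}

When there are no equations, the Hodge index theorem replaces the Fano hypothesis. Surfaces attached to a primitive collection with zero sum were used to test the positivity of $\ch_2$ on toric Fano manifolds in \cite{ABC}.

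\begin{Thm}\label{toric}
A nonsingular projective toric variety $Y$ of positive dimension with $p_1(Y)=0$ in $H^4(Y,\QQ)$ is a toric $\PP^1$-bundle. In particular $\varphi(Y)=0$.
\end{Thm}

\begin{proof}
Choose a primitive collection $P$ as in \S\ref{splitting}. It defines an open subset of $Y$ which is the product of $\PP^{|P|-1}$ and a torus. Hence $p_1(\PP^{|P|-1})=0$, and $P$ consists of two rays $\pm v$. Write $x_\pm$ for the classes of the two divisors. They are disjoint, so
\begin{equation}\label{squares}
0=p_1(Y)=(x_+-x_-)^2+\sum_{i\notin P}x_i^2.
\end{equation}
The closure of a general orbit of the one-parameter subgroup $t\mapsto t^v$ has class $e$, where $x_\pm(e)=1$ and $x_i(e)=0$ for $i\notin P$.

Let $p\in Y$ be a torus-fixed point. Let $C$ be the normalization of an irreducible complete curve through $p$ that meets the open torus. Resolve the rational map $C\times\PP^1\dashrightarrow Y$, $(c,t)\mapsto t^v\cdot c$, to a morphism $g:\Sigma\ra Y$ from a nonsingular surface fibered over $C$.

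Each class squared in \eqref{squares} pulls back to a class of degree $0$ on the fibers. By the Hodge index theorem, such a class has square at most $0$, with equality only if it is numerically a multiple of the fiber class. By \eqref{squares}, equality holds for all of them. So every component of a fiber pushes forward to a nonnegative integer multiple of $e$. Exactly one component of each fiber is therefore not contracted, and it has class $e$.

It follows that $p$ lies on an irreducible curve of class $e$. This curve is contained in every $D_i$, $i\notin P$, that passes through $p$, because $x_i(e)=0$. The toric divisors through $p$ meet only at $p$, so one of them belongs to $P$. Thus every maximal cone contains exactly one of $\pm v$, and Lemma \ref{bundle} applies.
\end{proof}

\subsection{An example}\label{example}

A {\em generalized complete intersection} in a closed oriented manifold $Z$ is the zero locus of a generic smooth section of a sum of complex line bundles $\cV$. Wiemeler \cite[Theorem 1.1]{W2} proved that its Witten genus vanishes if $w_2(\cV)=w_2(Z)$, $p_1(\cV)=p_1(Z)$, and $Z=G/H$ is a homogeneous $\mathrm{Spin}^c$ manifold, where $G$ is compact, simply connected and acts almost effectively, and $H$ is not a maximal torus.

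In the remarks after \cite[Theorem 4.2]{W2} he leaves two questions open. Does the theorem hold when $H$ is a maximal torus and the zero locus has positive dimension? Are the conditions on $\cV$ automatic when the zero locus is string? Both answers are negative.

\begin{Prop}
There is a closed string manifold $X$ of real dimension $8$ with $\varphi(X)=-8E_4$ such that:
\begin{enumerate}
\item $X$ is a generalized complete intersection in $Z=(Sp(2)/T^2)^2$, with $w_2(\cV)=w_2(Z)=0$ and $p_1(\cV)=p_1(Z)=0$;
\item $X$ is a generalized complete intersection in $(\PP^3)^4$.
\end{enumerate}
\end{Prop}

\begin{proof}
The flag manifold $F=Sp(2)/T^2$ is the space of pairs of complex lines $\ell_1,\ell_2\subset{\mathbb H}^2=\CC^4$ that are orthogonal for both the Hermitian and the symplectic form. So it is the transversal zero locus of a smooth section of $\cO(1,1)\oplus\cO(1,-1)$ on $\PP^3\times\PP^3$, and we orient it accordingly. It is stably parallelizable, and its cohomology is torsion free.

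Let $t_1,t_2$ be the hyperplane classes. From $[F]=t_1^2-t_2^2$ we get
\[ \int_Ft_1^3t_2=-1,\qquad\int_Ft_1t_2^3=1, \]
and the other monomials of degree four integrate to zero. The decomposition $\CC^4=\ell_1\oplus\bar\ell_1\oplus\ell_2\oplus\bar\ell_2$ gives $t_1^2+t_2^2=0$ on $F$. Put $a=t_1+2t_2$ and $a'=2t_1-t_2$. Then
\[ a'^2=-a^2,\qquad\int_Fa^4=-8+32=24. \]

On $Z=F\times F$, let $a,a'$ be these classes on the first factor and $b,b'$ the same classes on the second. Let $\cV$ be the sum of the four line bundles with Chern classes $a\pm b$ and $a'\pm b'$. Then $c_1(\cV)$ is even and $p_1(\cV)=2(a^2+a'^2+b^2+b'^2)=0$. Since $H^4(Z,\ZZ)$ is torsion free, the zero locus $X$ of a generic section is string. The four line bundles extend to $(\PP^3)^4$, which gives (2).

The Euler class of $\cV$ is $-(a^2-b^2)^2$, and the sum of the fourth powers of its Chern roots is $4(a^4+6a^2b^2+b^4)$. As $T_X$ is stably $-\cV$,
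\begin{align*}
\int_X(p_1^2-2p_2)&=4\int_Z(a^2-b^2)^2(a^4+6a^2b^2+b^4)\\
&=4\,(1-12+1)\cdot24^2=-23040.
\end{align*}
Hence $\int_Xp_2=11520$ and $\hat A(X)=-4\cdot11520/5760=-8$. The Witten genus is the modular form of weight $4$ with this constant term.
\end{proof}

By Wiemeler's theorem, the embedding in (2) cannot satisfy his ambient conditions. It also shows that the condition on the degrees in \cite[Theorem 1.1]{CH} cannot be dropped for generalized complete intersections.

\end{document}
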